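\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OP}{\mathcal{O}_{\PP}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inter}{int}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

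\begin{document}

\title{Sample Complexity of Optimal Transport\\ with Capacity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal transport with a capacity constraint admits only couplings that are bounded by a multiple of the product measure. This is a linear program whose solution saturates the constraint on a set with a free boundary. Its empirical version asks for the cheapest regular bipartite graph between two samples. The known central limit theorems for optimizers of regularized transport do not cover it: they require a dual integrand with a locally Lipschitz derivative, and here the derivative jumps.

We prove that in every dimension $d\ge3$, the empirical potentials, costs and couplings satisfy central limit theorems at rate $n^{-1/2}$. We also find the limit law of the error in the saturated set and validate the bootstrap for the couplings. Nothing is assumed about the free boundary, and the marginal densities need not be continuous. The theorems do not extend as stated to $d\le2$. The same proof covers every superlinear convex penalty with a Lipschitz derivative near~$1$, including the $L^p$ penalties with $p>2$. We start from the idea, due to Gonz\'alez-Sanz, del Barrio and Nutz, of trapping the empirical sections between thickened population sections, which form a VC class. Their convexity and gradient estimates are replaced by a Fourier bound and by the expansion of a sparse random graph.
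\end{abstract}

\section{Introduction}

Given compactly supported probability measures $P,Q$ on $\R^d$ and a number $\kappa>1$, the capacity-constrained optimal transport problem is
\begin{equation}\label{COT}\tag{COT}
\min\Big\{\int\tfrac12\|x-y\|^2\,d\pi(x,y):\ \pi\in\Pi(P,Q),\ \pi\le\kappa\,P\otimes Q\Big\},
\end{equation}
with $\Pi(P,Q)$ the set of couplings. Korman and McCann \cite{KM13,KM15} showed for absolutely continuous marginals that the optimizer is unique and that its density is $\kappa\1_W$ for some set $W$. Korman, McCann and Seis \cite{KMS} constructed dual potentials $\varphi,\psi$, which describe this set as
\[
W=\{(x,y):\ \langle x,y\rangle>\varphi(x)+\psi(y)\}.
\]
Suppose that the marginals are replaced by empirical measures $P_n,Q_n$ and that $k=n/\kappa$ is an integer. Then \eqref{COT} becomes the search for a cheapest $k$-regular bipartite graph between the two samples. This is a $b$-matching problem, of the kind used in machine learning as a balanced alternative to nearest-neighbor graphs \cite{JWC}. We ask how fast the empirical solution converges, and what its fluctuations are.

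The problem is an extreme member of the family
\begin{equation}\label{ROT}\tag{ROT}
{\rm OT}_\Theta(P,Q):=\min_{\pi\in\Pi(P,Q),\ \pi\ll P\otimes Q}\ \int\tfrac12\|x-y\|^2\,d\pi+\int\Theta\Big(\frac{d\pi}{d(P\otimes Q)}\Big)\,d(P\otimes Q),
\end{equation}
obtained by taking $\Theta=0$ on $[0,\kappa]$ and $\Theta=\infty$ elsewhere. What is known about the statistics of \eqref{ROT} depends on the smoothness of the derivative $h$ of the convex conjugate of $\Theta$. For the entropic penalty, $h$ is an exponential. Parametric rates were obtained in \cite{Genevay,MenaWeed}, and limit theorems for the optimizers in \cite{GLN,GH}. For more general penalties, the bounds of \cite{BEZ} deteriorate with the dimension. Gonz\'alez-Sanz, Eckstein and Nutz \cite{GEN} then proved central limit theorems for a class of penalties with $h\in\mathcal C^1$, and Gonz\'alez-Sanz, del Barrio and Nutz \cite{GBN} reached the quadratic penalty, where $h(s)$ is a multiple of $s_+$. More recently, \cite{LGC} treated several marginals and the bootstrap, and \cite{GNS} gave finite-sample bounds for the optimal cost under general regularizations, including $L^p$ penalties. Without penalty or constraint, central limit theorems for potentials and for functionals of the transport map are available in low dimensions \cite{GMS,Kono}.

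To our knowledge, no limit theorem for the potentials or couplings of \eqref{ROT} between continuous marginals is available once $h$ fails to be locally Lipschitz. This excludes the $L^p$ penalties with $p>2$, where $h(s)$ is a multiple of $s_+^{1/(p-1)}$. It also excludes \eqref{COT}, where $h=\kappa\1_{(0,\infty)}$ is discontinuous.

We settle this question for $d\ge3$ and for densities bounded above and below on Lipschitz domains. Theorems~\ref{th:potentials}, \ref{th:cost} and~\ref{th:couplings} are central limit theorems for the potentials, costs and couplings. They hold for \eqref{COT} and for every superlinear convex $\Theta$ whose derivative is Lipschitz near the point~$1$. Theorem~\ref{th:density} gives the limit law of the $L^1$ error of the optimal density. For \eqref{COT}, it says that the optimal regular graph departs from the population rule $W$ on a number of pairs of exact order $n^{3/2}$. It is the low dimensions that are exceptional: the coupling can have a non-Gaussian limit for $d=1$, and the potentials can be unidentified for $d=2$ (Remark~\ref{rk:low}).

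Our starting point is the main idea of \cite{GBN}. The sections $\{y:\langle x,y\rangle-\varphi(x)-\psi(y)>t\}$ form a Vapnik--Chervonenkis (VC) class, however rough $\psi$ may be, and the empirical sections lie between two members of this class. In \cite{GBN}, this is combined with two further facts. The potentials are convex, which makes the mass of a section Lipschitz in $t$. And the gradient of an empirical potential is an average over a section, which makes the rescaled errors equicontinuous. Neither fact is available for \eqref{COT}. The proof of convexity uses the convexity of $h$, and the empirical potential is essentially an order statistic, whose gradient is a single observation.

Three arguments take their place. First, Plancherel's theorem shows that for $d\ge3$, thickening the sections is differentiable in the sense of operators on $L^2$, regardless of the potentials (Proposition~\ref{pr:fourier}). The use of oscillatory integral operators to control sublevel sets is borrowed from harmonic analysis; see \cite{CCW,Hormander}. Second, a geometric argument shows that the free boundary ties all points together, so that the linearized problem is invertible (Proposition~\ref{pr:coercive}). Third, the pairs of observations close to the free boundary form a graph with degrees of typical order $\sqrt n$. We show that this graph converges in operator norm (Proposition~\ref{pr:mixing}), using an inequality of Rudelson and Vershynin \cite{RV} and their method of sampling rows and columns in turn. The convergence is uniform over all functions on the sample, so the empirical potentials need no regularity at all.

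Section~\ref{se:setup} fixes the setting, and Section~\ref{se:CLT} states the results and outlines their proof. Section~\ref{se:regularity} contains the three estimates just described. Section~\ref{se:potentials} treats the potentials, and Section~\ref{se:rest} deduces the other limit theorems. Appendix~\ref{se:omitted} proves the background lemmas on duality.

\section{Setup and Background}\label{se:setup}

We write $(f\oplus g)(x,y)=f(x)+g(y)$ and $(f\otimes g)(x,y)=f(x)g(y)$. Convergence in law is denoted by $\rightsquigarrow$. Constants $c,C>0$ do not depend on $n$ and may change from line to line. A bounded kernel $\ell(x,y)$ acts by $g\mapsto\int\ell(\cdot,y)g(y)\,dQ(y)$. Unless stated otherwise, operator norms are taken from $L^2(Q)$ to $L^2(P)$.

\subsection{Population setting}

The following two assumptions are in force everywhere except in Remark~\ref{rk:low}.

\begin{assumption}\label{as:marginals}
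We have $d\ge3$. The supports $\X,\Y$ of $P,Q$ are closures of bounded connected open sets with Lipschitz boundary. On their supports, $P$ and $Q$ have Lebesgue densities that are bounded and bounded away from zero.
\end{assumption}

\begin{assumption}\label{as:penalty}
The function $\Theta:\R\to(-\infty,\infty]$ is convex and lower semicontinuous, equals $\infty$ on $(-\infty,0)$, and satisfies $\Theta(r)/r\to\infty$ as $r\to\infty$. On some neighborhood of $1$, it is finite and has a Lipschitz derivative.
\end{assumption}

Subtracting an affine function from $\Theta$ changes the objective by a constant, so we normalize $\Theta(1)=\Theta'(1)=0$. The conjugate $\Psi(s)=\sup_r\{rs-\Theta(r)\}$ is finite, convex and nondecreasing. Let $h$ be its left derivative and $h_+$ its right derivative. Since $1\in\partial\Psi(s)$ holds exactly when $s\in\partial\Theta(1)=\{0\}$,
\begin{equation}\label{eq:sign}
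h_+(-s)<1<h(s)\qquad\text{for all }s>0.
\end{equation}
For \eqref{COT}, we have $\Psi(s)=\kappa s_+$, $h=\kappa\1_{(0,\infty)}$ and $h_+=\kappa\1_{[0,\infty)}$. The dual objective is
\[
D(\varphi,\psi)=\int\varphi\,dP+\int\psi\,dQ+\int\Psi\big(\langle x,y\rangle-\varphi(x)-\psi(y)\big)\,d(P\otimes Q).
\]

\begin{lemma}[Population potentials]\label{le:population}
The functional $D$ has a minimizer over $\mathcal C(\X)\times\mathcal C(\Y)$ that consists of Lipschitz functions. Let $(\varphi,\psi)$ be any such minimizer and set $\xi(x,y)=\langle x,y\rangle-\varphi(x)-\psi(y)$.
\begin{enumerate}
\item There is a countable set $\N\subset\R^d$ with the following property. For $x\in\X\setminus\N$, we have $\int h(\xi(x,y))\,dQ(y)=1$, and for $Q$-a.e.\ $y$ the number $\xi(x,y)$ is nonzero and is a continuity point of $h$. In particular, $\xi(x,\cdot)$ takes both signs on $\inter\Y$. The same holds with the two marginals exchanged.
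\item The unique solution of \eqref{ROT} is $\pi=\rho\,P\otimes Q$ with $\rho=h(\xi)$, and
\begin{equation}\label{eq:duality}
{\rm OT}_\Theta(P,Q)=\tfrac12\int\|x\|^2dP+\tfrac12\int\|y\|^2dQ-D(\varphi,\psi).
\end{equation}
\end{enumerate}
\end{lemma}

We fix one such pair and call it the population potentials.

\subsection{Empirical setting}

Let $P_n,Q_n$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n$ from $P$ and $Y_1,\dots,Y_n$ from $Q$. We discard the null event that an observation falls in $\N$. Let $\pi_n=\rho_n\,P_n\otimes Q_n$ be any solution of \eqref{ROT} for $(P_n,Q_n)$, and let $D_n$ be the corresponding dual objective.

\begin{lemma}[Empirical potentials]\label{le:empirical}
There is a pair $(\varphi_n,\psi_n)\in\mathcal C(\X)\times\mathcal C(\Y)$ such that $\xi_n(x,y)=\langle x,y\rangle-\varphi_n(x)-\psi_n(y)$ satisfies
\begin{gather}
h(\xi_n)\le\rho_n\le h_+(\xi_n)\quad\text{at all points }(X_i,Y_j),\label{eq:KKT}\\
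\int h(\xi_n(x,y))\,dQ_n(y)\le1\le\int h_+(\xi_n(x,y))\,dQ_n(y)\quad\text{for all }x\in\X,\label{eq:FOC}
\end{gather}
as well as the analogue of \eqref{eq:FOC} for all $y\in\Y$. Every such pair minimizes $D_n$, and the analogue of \eqref{eq:duality} holds.
\end{lemma}

These objects need not be unique. Our results hold for every measurable choice.

\section{The central limit theorems}\label{se:CLT}

The limits involve a measure that stands in for the missing derivative $h'(\xi)$. For $\delta\ne0$, define the nonnegative kernel
\begin{equation}\label{eq:kdelta}
k_\delta=\frac{h(\xi)-h(\xi-\delta)}{\delta}.
\end{equation}
We show in Section~\ref{se:regularity} that $k_\delta\,P\otimes Q$ converges weakly to a finite measure $\sigma$ as $\delta\to0$. Its marginals are $mP$ and $m'Q$, for functions $m,m'$ bounded away from zero. For \eqref{COT}, the measure $\sigma$ lives on $\{\xi=0\}$ and is singular with respect to $P\otimes Q$.

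By Proposition~\ref{pr:coercive} below,
\[
\mathcal H=\{f\oplus g:\ f\in L^2(mP),\ g\in L^2(m'Q)\}
\]
is a closed subspace of $L^2(\sigma)$ that embeds continuously into $L^2(P\otimes Q)$. Given centered $r\in L^2(P)$ and $r'\in L^2(Q)$, the Riesz theorem therefore yields a unique $\LL^{-1}(r,r')\in\mathcal H$ with
\begin{equation}\label{eq:Linv}
\int\LL^{-1}(r,r')\,(a\oplus b)\,d\sigma=\int ra\,dP+\int r'b\,dQ\qquad\text{for all }a\oplus b\in\mathcal H,
\end{equation}
and $\LL^{-1}$ is linear and bounded. Let $\mathbf G_Q\in L^2(P)$ and $\mathbf G_P\in L^2(Q)$ be independent centered Gaussian elements with the covariances of $\rho(\cdot,Y_1)$ and $\rho(X_1,\cdot)$, respectively. Both integrate to zero by Lemma~\ref{le:population}(i), and we set
\[
\mathbf Z=\LL^{-1}(\mathbf G_Q,\mathbf G_P).
\]

\begin{theorem}[CLT for potentials]\label{th:potentials}
For every $p<\infty$,
\[
\|\xi_n-\xi\|_{L^p(P\otimes Q)}=\OP(n^{-1/2}),\qquad\|\xi_n-\xi\|_\infty=\OP(n^{-1/2}\log n).
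\]
Moreover,
\[
\sqrt n\,\big[(\varphi_n-\varphi)\oplus(\psi_n-\psi)\big]\rightsquigarrow\mathbf Z\qquad\text{in }L^2(P\otimes Q).
\]
\end{theorem}

The theorem applies to every choice made in Lemma~\ref{le:population}, so $\xi$ does not depend on that choice.

\begin{theorem}[CLT for costs]\label{th:cost}
The sequence $\sqrt n\,({\rm OT}_\Theta(P_n,Q_n)-{\rm OT}_\Theta(P,Q))$ converges in law to a centered normal distribution with variance
\begin{multline*}
\Var\Big(\tfrac12\|X_1\|^2-\varphi(X_1)-\int\Psi(\xi(X_1,y))\,dQ(y)\Big)\\
+\Var\Big(\tfrac12\|Y_1\|^2-\psi(Y_1)-\int\Psi(\xi(x,Y_1))\,dP(x)\Big).
\end{multline*}
\end{theorem}

Let $\mathcal A$ be the uniform closure of the linear span of the products $a\otimes b$ of bounded Borel functions. It contains all continuous functions on $\X\times\Y$ and the indicators of all Borel rectangles. For $\eta\in\mathcal A$, let $a_\eta\oplus b_\eta$ be the orthogonal projection of $\eta$ onto $\mathcal H$ in $L^2(\sigma)$, and put
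\[
\chi_\eta(x)=\int\big(\eta(x,y)-b_\eta(y)\big)\rho(x,y)\,dQ(y),\qquad
\chi'_\eta(y)=\int\big(\eta(x,y)-a_\eta(x)\big)\rho(x,y)\,dP(x).
\]

\begin{theorem}[CLT for couplings]\label{th:couplings}
For every $\eta\in\mathcal A$,
\begin{equation}\label{eq:linear}
\int\eta\,d(\pi_n-\pi)=\int\chi_\eta\,d(P_n-P)+\int\chi'_\eta\,d(Q_n-Q)+\oP(n^{-1/2}).
\end{equation}
Consequently, $\sqrt n\int\eta\,d(\pi_n-\pi)\rightsquigarrow N\big(0,\Var\chi_\eta(X_1)+\Var\chi'_\eta(Y_1)\big)$.
\end{theorem}

Confidence intervals can be built without estimating $\sigma$.

\begin{corollary}[Bootstrap]\label{co:bootstrap}
Let $P_n^*,Q_n^*$ be the empirical measures of $n$ independent draws from each of $P_n$ and $Q_n$, and let $\pi_n^*$ solve \eqref{ROT} for them. For $\eta\in\mathcal A$, the conditional law of $\sqrt n\int\eta\,d(\pi_n^*-\pi_n)$ given the data converges weakly, in probability, to the normal law in Theorem~\ref{th:couplings}.
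\end{corollary}

The last result shows in particular that the rate $n^{-1/2}$ is exact.

\begin{theorem}[Limit law for densities]\label{th:density}
Both
\[
\sqrt n\int|\rho_n-\rho|\,d(P_n\otimes Q_n)\qquad\text{and}\qquad\sqrt n\int|h(\xi_n)-\rho|\,d(P\otimes Q)
\]
converge in law to $\int|\mathbf Z|\,d\sigma$, which is a.s.\ positive. For \eqref{COT}, the sets $W_n=\{\xi_n>0\}$ and $W=\{\xi>0\}$ thus satisfy $\sqrt n\,(P\otimes Q)(W_n\triangle W)\rightsquigarrow\kappa^{-1}\int|\mathbf Z|\,d\sigma$.
\end{theorem}

\begin{remark}[Dimensions one and two]\label{rk:low}
Consider \eqref{COT} with $\kappa=2$.

(a) Let $P=Q$ be uniform on $[-1,1]$, so that $\rho=2\cdot\1_{\{xy>0\}}$. For even $n$, let $a,b$ be the midpoint sample medians. The density $2\cdot\1_{\{(x-a)(y-b)>0\}}$ is feasible for $(P_n,Q_n)$ and satisfies \eqref{eq:KKT} with $\xi_n=(x-a)(y-b)$. It is therefore the unique optimizer. With $\alpha_n=P_n((0,1])$ and $\beta_n=Q_n((0,1])$, we get
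\[
\pi_n((0,1]^2)=2(\alpha_n\wedge\tfrac12)(\beta_n\wedge\tfrac12)+2(\alpha_n-\tfrac12)_+(\beta_n-\tfrac12)_+.
\]
Hence $\sqrt n(\pi_n-\pi)((0,1]^2)\rightsquigarrow(G\wedge0)+(G'\wedge0)$ for independent $G,G'\sim N(0,\frac14)$. Theorem~\ref{th:couplings} fails for $d=1$.

(b) Let $P=Q$ be uniform on the annulus $\{1\le\|x\|\le2\}\subset\R^2$. In polar coordinates, take $\varphi=\psi=a\cos2\theta$ with $|a|<\frac12$. Then
\[
\xi=\cos(\theta-\theta')\,\big(rr'-2a\cos(\theta+\theta')\big)
\]
has the sign of $\langle x,y\rangle$. So $h(\xi)$ is the density of a coupling, and every such $a$ yields population potentials. Theorem~\ref{th:potentials} fails for $d=2$. We do not determine the fluctuations of the coupling in this dimension.
\end{remark}

For the penalties treated in \cite{GEN,GBN}, our results do not replace theirs, which hold in the uniform norm, in all dimensions, and without a lower bound on the densities.

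\subsection{Proof methodology}

Introduce the rescaled errors and the rescaled defects in the marginal constraints,
\begin{gather*}
U_n=\sqrt n(\varphi_n-\varphi),\qquad V_n=\sqrt n(\psi_n-\psi),\qquad F_n=\sqrt n(\rho-\rho_n),\\
R_n(x)=\sqrt n\int\rho(x,y)\,d(Q_n-Q)(y),\qquad R'_n(y)=\sqrt n\int\rho(x,y)\,d(P_n-P)(x).
\end{gather*}
Since $\pi_n$ is a coupling,
\begin{equation}\label{eq:balance}
\int F_n(X_i,y)\,dQ_n(y)=R_n(X_i),\qquad\int F_n(x,Y_j)\,dP_n(x)=R'_n(Y_j).
\end{equation}
The sandwich of \cite{GBN} takes the following form, which uses only the monotonicity of $h$. Suppose that $h(\xi_n)\le\bar\rho\le h_+(\xi_n)$ at a point $(x,y)$, and let $F=\sqrt n(\rho-\bar\rho)$. At that point, with the convention $0\cdot k_0=0$,
\begin{equation}\label{eq:sandwich}
U_n\oplus V_n>t\ \Longrightarrow\ F\ge t\,k_{t/\sqrt n},\qquad
U_n\oplus V_n<t\ \Longrightarrow\ F\le t\,k_{t/\sqrt n}.
\end{equation}
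One may view $F_n$ as a flow between the observations. Its sources and sinks are given by \eqref{eq:balance}, and VC theory bounds them uniformly. By \eqref{eq:sandwich}, a large value of $U_n\oplus V_n$ forces a large flow along the graph with weights $k_{t/\sqrt n}$. As this graph is an expander, the level sets of $U_n$ and $V_n$ must shrink geometrically, which gives the rate (Proposition~\ref{pr:rate}). A second use of \eqref{eq:sandwich}, on a fine grid of levels, replaces $F_n$ by $(U_n\oplus V_n)\sigma$ (Lemma~\ref{le:remainder}). Then \eqref{eq:balance} turns into the linear equation \eqref{eq:Linv}.

\section{Regularity estimates}\label{se:regularity}

Let $\mu$ be the restriction of the Stieltjes measure $dh$ to the interval $I=[-\|\xi\|_\infty-2,\|\xi\|_\infty+2]$. It is finite, its support contains $0$ by \eqref{eq:sign}, and
\begin{equation}\label{eq:mixture}
h(s)=h(\min I)+\int\1_{\{s>t\}}\,\mu(dt)\qquad\text{for }s\in I.
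\end{equation}
Up to a constant, $\rho(x,\cdot)$ is thus a mixture of the indicators of the sections
\[
\mathcal S_x(t)=\{y\in\Y:\ \xi(x,y)>t\}.
\]
We write $K_\delta$ for the operator with kernel $k_\delta$.

\subsection{Regularity of the thickened sections}

The first result is our substitute for the Lipschitz estimate in \cite[Proposition~4.1]{GBN}.

\begin{proposition}\label{pr:fourier}
There are operators $J_t:L^2(Q)\to L^2(P)$, $t\in\R$, which preserve positivity and are bounded and uniformly continuous in $t$ for the operator norm, such that the following hold.
\begin{enumerate}
\item For bounded integrable $\theta:\R\to\R$, the operator with kernel $\theta(\xi)$ is $\int\theta(t)J_t\,dt$.
\item As $\delta\to0$, $K_\delta$ converges in norm to $K:=\int J_t\,\mu(dt)$. The operator $K$ is a norm limit of operators with continuous kernels, and hence compact.
\item For $0<|\delta|\le1$ and $M\ge1$, we have $P(K_\delta1>M)+Q(K_\delta^*1>M)\le CM^{-3}$.
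\item The measures $k_\delta\,P\otimes Q$ converge weakly to a finite measure $\sigma$, and
\[
\int f\otimes g\,d\sigma=\langle f,Kg\rangle\qquad\text{for }f\in L^2(P),\ g\in L^2(Q).
\]
Its marginal densities are $m=K1\in L^2(P)$ and $m'=K^*1\in L^2(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_\lambda$ have kernel $e^{i\lambda\xi}$, and let $q$ be the density of $Q$. Then
\[
|T_\lambda g(x)|=\Big|\int e^{i\langle\lambda x,y\rangle}e^{-i\lambda\psi(y)}g(y)q(y)\,dy\Big|.
\]
Both densities are bounded, so Plancherel's theorem gives $\|T_\lambda\|\le\min\{1,C|\lambda|^{-d/2}\}$. This is integrable because $d\ge3$. Therefore
\[
J_t:=\frac1{2\pi}\int e^{-i\lambda t}\,T_\lambda\,d\lambda
\]
is bounded and uniformly continuous in $t$. For real $f,g$, the image of $(f\otimes g)\,P\otimes Q$ under $\xi$ has Fourier transform $\lambda\mapsto\int fT_\lambda g\,dP$. By Fourier inversion, this image has the continuous density $t\mapsto\langle f,J_tg\rangle$. This proves (i) and the preservation of positivity.

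By (i) and \eqref{eq:mixture}, $K_\delta=\int\!\int_0^1J_{t+s\delta}\,ds\,\mu(dt)$ for $0<|\delta|\le1$, so that $K_\delta\to K$. For $\Lambda\ge1$, restricting the integral defining $J_t$ to $|\lambda|\le\Lambda$ gives the real continuous kernel $\sin(\Lambda(\xi-t))/(\pi(\xi-t))$. The discarded part has norm at most $C\Lambda^{-1/2}$. Each of $K$ and $K_\delta$ is thus the sum of an operator with a continuous kernel bounded by $C\Lambda$ and an operator of norm at most $C\Lambda^{-1/2}$. This completes (ii). Chebyshev's inequality now gives $P(K_\delta1>2C\Lambda)\le\Lambda^{-3}$, and likewise for the adjoint, which is (iii).

The measures in (iv) have bounded mass, and their integrals of $f\otimes g$ converge to $\langle f,Kg\rangle$. By Stone--Weierstrass they converge weakly, and the formula holds for continuous $f,g$. This identifies the marginals. Since these are absolutely continuous, the formula extends to bounded Borel functions by bounded a.e.\ approximation. It then extends to $L^2$ by monotone convergence, applied to positive and negative parts.
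\end{proof}

We also need a lower bound.

\begin{lemma}\label{le:degree}
There is $c_0>0$ such that $K_\delta1\ge c_0$ on $\X\setminus\N$ and $K_\delta^*1\ge c_0$ on $\Y\setminus\N$ whenever $0<|\delta|\le1$. In particular, $m,m'\ge c_0$ a.e.
\end{lemma}

\begin{proof}
Fix $x\in\X\setminus\N$. Let $e_t$ be the $Q$-measure of $\mathcal S_x(t)\triangle\mathcal S_x(t+\delta)$, so that $K_\delta1(x)=|\delta|^{-1}\int e_t\,\mu(dt)$. The function $g=\int_0^1\1_{\mathcal S_x(t+s\delta)}\,ds$ is Lipschitz, with
\[
\|g-\1_{\mathcal S_x(t)}\|_{L^1(Q)}\le e_t,\qquad\|\nabla g\|_{L^1(Q)}\le Ce_t/|\delta|.
\]
Under Assumption~\ref{as:marginals}, $Q$ satisfies the $L^1$ Poincar\'e inequality. Hence
\[
\|\1_{\mathcal S_x(t)}-Q(\mathcal S_x(t))\|_{L^1(Q)}\le Ce_t/|\delta|.
\]
Integrating against $\mu$ and using \eqref{eq:mixture}, we obtain
\begin{equation}\label{eq:poincare}
\|\rho(x,\cdot)-1\|_{L^1(Q)}\le C\,K_\delta1(x).
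\end{equation}

Choose $b,C_1>0$ such that $\Theta'$ is $C_1$-Lipschitz on a neighborhood of $[1-2b,1+2b]$, and suppose that $|h(s)-1|\le b$. If $h(s-\delta)$ lies outside this interval, then $|h(s)-h(s-\delta)|\ge b$. Otherwise,
\[
|\delta|=|\Theta'(h(s))-\Theta'(h(s-\delta))|\le C_1|h(s)-h(s-\delta)|.
\]
Thus $k_\delta\ge\min\{b,1/C_1\}$ on $\{|\rho-1|\le b\}$. If the $x$-section of this set has $Q$-measure at least $\frac12$, the claim follows directly. If not, the left side of \eqref{eq:poincare} is at least $b/2$, and the claim follows again. The adjoint is treated in the same way.
\end{proof}

\subsection{Coercivity of the linearized problem}

If $\sigma$ has a positive density near $\{\xi=0\}$, the next result follows from the connectedness of the supports. For a singular $\sigma$, connectedness is not enough, as Remark~\ref{rk:low}(b) indicates. We show that the boundaries of different sections must cross.

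\begin{proposition}\label{pr:coercive}
For all $f\in L^2(mP)$ and $g\in L^2(m'Q)$,
\begin{equation}\label{eq:coercive}
\int(f\oplus g)^2\,d\sigma\ge c\inf_{a\in\R}\Big(\|f-a\|^2_{L^2(mP)}+\|g+a\|^2_{L^2(m'Q)}\Big).
\end{equation}
In particular, there is $c_1>0$ such that for Borel sets with $P(A)+Q(B)\le1$,
\begin{equation}\label{eq:cheeger}
\sigma(A\times B^c)+\sigma(A^c\times B)\ge c_1\big(P(A)+Q(B)\big).
\end{equation}
\end{proposition}

\begin{proof}
For distinct $x,x'\in\inter\X$, the difference $\xi(x',\cdot)-\xi(x,\cdot)$ is affine and vanishes on the hyperplane
\[
H_{x,x'}=\{y:\ \langle x'-x,y\rangle=\varphi(x')-\varphi(x)\}.
\]
Call $x,x'$ \emph{linked} if some open ball contained in $\Y$ contains points $y_1,y_2\in H_{x,x'}$ with $\xi(x,y_1)\xi(x,y_2)<0$. This relation is symmetric. It is also open, as one sees by projecting $y_1,y_2$ onto nearby hyperplanes.

\medskip\noindent\emph{Step 1. Every $x\in\inter\X\setminus\N$ is linked to some $x'$.}
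The function $\xi(x,\cdot)$ takes both signs, and its zero set has empty interior. The closures of $\{\xi(x,\cdot)>0\}$ and $\{\xi(x,\cdot)<0\}$ therefore cover $\inter\Y\setminus\N$, and both meet it. This set is connected because $\N$ is countable. Hence some $y_0\in\inter\Y\setminus\N$ lies in both closures, and $\xi(x,y_0)=0$.

Apply the same reasoning to $\xi(\cdot,y_0)$ on $\inter\X\setminus\{x\}$. It yields an open ball $O\subset\inter\X\setminus\{x\}$ and points $x_\pm\in O$ with $\pm\xi(x_\pm,y_0)>0$. By continuity, there are open balls $O_\pm\subset O$ around $x_\pm$ and $O_0\subset\Y$ around $y_0$ such that
\begin{equation}\label{eq:balls}
\pm\big(\xi(x',y)-\xi(x,y)\big)>0\qquad\text{for }x'\in O_\pm,\ y\in O_0.
\end{equation}
Let $\Gamma$ be the set of vectors $v\ne0$ for which the hyperplane $x+v^\perp$ meets both $O_+$ and $O_-$. This is an open cone. It is nonempty, because for $d\ge3$ the three points $x,x_+,x_-$ lie in a common hyperplane.

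Choose $y_1\in O_0\cap(y_0+\Gamma)$ with $\xi(x,y_1)\ne0$. Then choose $y_2\in O_0$ such that $\xi(x,y_2)$ has the opposite sign, and so close to $y_0$ that $y_1-y_2\in\Gamma$. The convex set $O\cap(x+(y_1-y_2)^\perp)$ meets $O_+$ and $O_-$. By \eqref{eq:balls}, it contains a point $x'$ with $\xi(x',y_2)=\xi(x,y_2)$. Thus $y_2\in H_{x,x'}$. Since $x'-x\perp y_1-y_2$, also $y_1\in H_{x,x'}$, and the pair is linked.

\medskip\noindent\emph{Step 2. If $x,x'$ are linked, then}
\begin{equation}\label{eq:crossing}
\liminf_{\delta\downarrow0}\ \delta^{-2}\,Q\big(|\xi(x,\cdot)|<\delta,\ |\xi(x',\cdot)|<\delta\big)>0.
\end{equation}
Let $e$ be a unit normal of $H_{x,x'}$. Consider the segments $[y_1,y_2]+w+te$, where $|t|<\delta/(2\|x'-x\|)$ and $w$ ranges over a small fixed ball in $\{e,y_1-y_2\}^\perp$. For small $\delta$, each segment lies in $\Y$, and $\xi(x,\cdot)$ has opposite signs at its endpoints. As $\xi$ is Lipschitz, the segment contains a piece of length $c\delta$ on which $|\xi(x,\cdot)|<\delta/2$. On the whole segment, $|\xi(x',\cdot)-\xi(x,\cdot)|<\delta/2$. Fubini's theorem and the lower bound on the density give \eqref{eq:crossing}.

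\medskip\noindent\emph{Step 3. If $f\oplus g=0$ $\sigma$-a.e., then $(f,g)=(a,-a)$ a.e.\ for a constant $a$.}
Fix $s\in\R$ and put $A=\{f>s\}$ and $B=\{-g>s\}$. Then
\[
0=\sigma(A\times B^c)+\sigma(A^c\times B)=\int\big(\langle\1_A,J_t\1_{B^c}\rangle+\langle\1_{A^c},J_t\1_B\rangle\big)\,\mu(dt).
\]
The integrand is continuous and nonnegative, so it vanishes at the point $t=0$ of the support of $\mu$. Hence $J_0^*\1_A=0$ a.e.\ on $B^c$ and $J_0^*\1_{A^c}=0$ a.e.\ on $B$. It follows that $\langle J_0^*\1_A,J_0^*\1_{A^c}\rangle=0$. By Proposition~\ref{pr:fourier}(i), the operators with kernels $(2\delta)^{-1}\1_{\{|\xi|<\delta\}}$ converge to $J_0$ in norm. Therefore
\[
\lim_{\delta\downarrow0}\int_A\int_{A^c}\delta^{-2}\,Q\big(|\xi(x,\cdot)|<\delta,\ |\xi(x',\cdot)|<\delta\big)\,dP(x')\,dP(x)=0.
\]
By Fatou's lemma and Step~2, the linked pairs in $A\times A^c$ form a null set.

Now let $x\in\inter\X\setminus\N$. By Step~1, there are open balls $O\ni x$ and $O'$ such that all pairs in $O\times O'$ are linked. Then
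\[
P(O\cap A)\,P(O'\cap A^c)=0=P(O\cap A^c)\,P(O'\cap A),
\]
so $\1_A$ is a.e.\ constant on $O$. Since $\inter\X\setminus\N$ is connected, $P(A)\in\{0,1\}$. This holds for every $s$, so $f$ is a.e.\ equal to a constant $a$. Finally, $g=-a$ a.e.\ because $m'>0$.

\medskip\noindent\emph{Step 4.}
Suppose that \eqref{eq:coercive} fails. Then there are unit vectors $(f_j,g_j)$ in $L^2(mP)\times L^2(m'Q)$, orthogonal to $(1,-1)$, such that
\[
\int(f_j\oplus g_j)^2\,d\sigma=1+2\langle f_j,Kg_j\rangle\to0.
\]
Let $(f,g)$ be a weak limit point. Since $m,m'\ge c_0$ and $K$ is compact, $\langle f,Kg\rangle=-\frac12$. Thus $(f,g)\ne0$ and $\int(f\oplus g)^2d\sigma\le0$. By Step~3, $(f,g)$ is a multiple of $(1,-1)$, which contradicts the orthogonality.

To obtain \eqref{eq:cheeger}, take $f=\1_A$ and $g=-\1_B$, and put $v=P(A)+Q(B)$. The infimum in \eqref{eq:coercive} is at least $c_0\inf_a\{v(1-a)^2+(2-v)a^2\}=c_0v(2-v)/2$.
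\end{proof}

\subsection{VC bounds for the sections}

The next lemma is the observation of \cite[Section~4.2]{GBN}, in the form that we need.

\begin{lemma}\label{le:VC}
We have $\EE\Delta_n\le Cn^{-1/2}$, where
\begin{multline*}
\Delta_n=\sup_{x\in\X,\,|t|\le1}\Big|\int h(\xi(x,y)-t)\,d(Q_n-Q)(y)\Big|\\
+\sup_{y\in\Y,\,|t|\le1}\Big|\int h(\xi(x,y)-t)\,d(P_n-P)(x)\Big|.
\end{multline*}
\end{lemma}

\begin{proof}
Each $\mathcal S_x(t)$ is the positivity set of a function in the span of $1$, $\psi$ and the $d$ coordinates. These sets form a VC class \cite[Lemmas~2.6.15 and~2.6.18]{VW}. Hence $\EE\sup_{x,t}|(Q_n-Q)(\mathcal S_x(t))|\le Cn^{-1/2}$, with $C$ depending only on $d$ \cite[Theorems~2.6.7 and~2.14.1]{VW}. Now integrate against $\mu$ using \eqref{eq:mixture}, and argue symmetrically for the second term.
\end{proof}

In particular, $|R_n|,|R'_n|\le\sqrt n\Delta_n$. Moreover, for all $x\in\X$ and $0<|\delta|\le1$,
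\begin{equation}\label{eq:empdegree}
\Big|\int k_\delta(x,y)\,dQ_n(y)-K_\delta1(x)\Big|\le\frac{2\Delta_n}{|\delta|},
\end{equation}
and likewise with the marginals exchanged.

\subsection{Statistical mixing estimate}

To compare matrices with operators, we represent them by step kernels, as is customary for graph limits. Let $\tau_n$ be the Brenier map from $P$ to $P_n$, and $\tau'_n$ the one from $Q$ to $Q_n$. Almost surely, these maps converge to the identity in $L^2(P)$ and $L^2(Q)$. A \emph{lift} is one of the four pairs $(\tau,\tau')\in\{{\rm id},\tau_n\}\times\{{\rm id},\tau'_n\}$. We write $K_\delta^{\tau,\tau'}$ for the operator with kernel $k_\delta(\tau(x),\tau'(y))$.

\begin{proposition}\label{pr:mixing}
For every $\eps>0$,
\[
\omega_n(\eps):=\max_{(\tau,\tau')}\ \max_{t\in\eps\mathbb Z,\ 0<|t|\le\log^2n}\big\|K^{\tau,\tau'}_{t/\sqrt n}-K\big\|=\oP(1).
\]
\end{proposition}

We use the following result \cite[Theorem~3.1]{RV}. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ vectors in a Euclidean space with $\|\zeta_1\|\le M$ and $\|\EE\zeta_1\zeta_1^*\|\le1$. Then, with an absolute constant $C$,
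\begin{equation}\label{eq:RV}
\EE\Big\|\frac1n\sum_{j=1}^n\zeta_j\zeta_j^*-\EE\zeta_1\zeta_1^*\Big\|\le CM\sqrt{\frac{\log n}{n}},
\end{equation}
provided that the right side is less than $1$. The bound is free of the dimension, so it extends to separable Hilbert spaces by finite-dimensional projection.

\begin{proof}[Proof of Proposition~\ref{pr:mixing}]
Fix $\gamma\in(0,\frac13)$ and a continuous kernel $\ell$ whose operator is within $\gamma/2$ of $K$. Constants may depend on $\eps,\gamma,\ell$. Let $\delta=t/\sqrt n$ range over the $\mathcal O(\log^2n)$ values in the statement, and put $e=k_\delta-\ell$. Denote by $\|e\|_{P',Q'}$ the norm of this kernel as an operator from $L^2(Q')$ to $L^2(P')$, with integration against $Q'$. For large $n$ and all these $\delta$, Proposition~\ref{pr:fourier}(ii) gives $\|e\|_{P,Q}\le\gamma$. Since $0\le k_\delta\le C\sqrt n$, we also have $e^2\le C\sqrt n\,k_\delta+C$.

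Let $G_n$ be the event that $\Delta_n\le n^{-1/4}$ and that $K_\delta1(X_i)\le n^{2/5}$ and $K_\delta^*1(Y_j)\le n^{2/5}$ for all $i,j,\delta$. By Lemma~\ref{le:VC} and Proposition~\ref{pr:fourier}(iii),
\[
\PP(G_n^c)\le Cn^{-1/4}+Cn^{-1/5}\log^2n\to0.
\]
In view of \eqref{eq:empdegree}, on $G_n$ the vectors
\[
e(\cdot,Y_j)\in L^2(P),\qquad e(X_i,\cdot)\in L^2(Q),\qquad e(X_i,\cdot)\in L^2(Q_n)
\]
all have norm at most $M:=Cn^{9/20}$.

We first sample the columns. Let $\zeta_j=e(\cdot,Y_j)\in L^2(P)$ if this vector has norm at most $M$, and $\zeta_j=0$ otherwise. Then $\|\EE\zeta_1\zeta_1^*\|\le\|e\|_{P,Q}^2\le\gamma^2$. On $G_n$, we have $\|e\|^2_{P,Q_n}=\|n^{-1}\sum_j\zeta_j\zeta_j^*\|$. By \eqref{eq:RV} and Markov's inequality,
\[
\PP\big(G_n,\ \|e\|^2_{P,Q_n}>2\gamma^2\big)\le Cn^{-1/20}\sqrt{\log n}.
\]
The same holds for $\|e\|_{P_n,Q}$.

Next we sample the rows. Condition on values of $Y_1,\dots,Y_n$ for which $\|e\|^2_{P,Q_n}\le2\gamma^2$, and repeat the argument with the i.i.d.\ vectors $e(X_i,\cdot)\in L^2(Q_n)$, again truncated at $M$. This gives
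\[
\PP\big(G_n,\ \|e\|^2_{P_n,Q_n}>3\gamma^2\big)\le Cn^{-1/20}\sqrt{\log n}.
\]
By a union bound, with probability tending to one, all four norms are at most $2\gamma$ for all $\delta$.

The lifted kernel $e(\tau(x),\tau'(y))$ has operator norm $\|e\|_{\tau_\#P,\tau'_\#Q}$. Moreover, $\ell(\tau(x),\tau'(y))\to\ell(x,y)$ in $L^2(P\otimes Q)$ by continuity. Altogether, $\omega_n(\eps)\le3\gamma$ with probability tending to one.
\end{proof}

\section{Proof of the CLT for potentials}\label{se:potentials}

A constant may be added to $\varphi_n$ and subtracted from $\psi_n$. We use this freedom to make $0$ a median of the $2n$ numbers $U_n(X_i)$ and $-V_n(Y_j)$.

\subsection{The rate of convergence}

\begin{proposition}\label{pr:rate}
For every $p<\infty$, the norms of $U_n$ in $L^p(P_n)$ and $L^p(P)$ and the norms of $V_n$ in $L^p(Q_n)$ and $L^p(Q)$ are $\OP(1)$. Moreover, $\|U_n\|_\infty+\|V_n\|_\infty=\OP(\log n)$.
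\end{proposition}

\begin{proof}
Choose a continuous kernel $\ell$ whose operator is within $c_0/32$ of $K$, and $v_0>0$ with $\|\ell\|_\infty v_0\le c_0/32$. Then fix $\gamma\in(0,\frac12)$ such that
\begin{equation}\label{eq:gamma}
\gamma<c_0/24,\qquad2\|K\|\sqrt\gamma+3\gamma<c_1v_0.
\end{equation}
Let $L\ge1$ be an integer and let $n$ be large in terms of $L$. We work on the event
\[
\{\sqrt n\Delta_n\le\gamma L,\ \omega_n(1)\le\gamma\}.
\]
Its probability is at least $1-C/L-o(1)$, so it suffices to prove bounds on this event with constants depending on $L$. By Lemma~\ref{le:degree} and \eqref{eq:empdegree},
\begin{equation}\label{eq:mindegree}
\int k_{t/\sqrt n}(x,y)\,dQ_n(y)\ge c_0/2\qquad\text{for }x\in\X\setminus\N,\ L\le|t|\le\log^2n,
\end{equation}
and symmetrically in the other variable.

\medskip\noindent\emph{Step 1. Bounds on the sample.}
For $t\ge0$, let
\[
A_t=\{U_n>t\},\qquad B_t=\{-V_n>t\},\qquad v(t)=P_n(A_t)+Q_n(B_t).
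\]
Our normalization gives $v(t)\le1$. Sum the first equation in \eqref{eq:balance} over $A_t$, and subtract the second one summed over $B_t$. With all integrals taken against $P_n\otimes Q_n$, this yields
\[
\int_{A_t\times B_t^c}F_n-\int_{A_t^c\times B_t}F_n\le\gamma L\,v(t).
\]
By \eqref{eq:sandwich}, $F_n\ge0$ on $A_t\times B_t^c$ and $F_n\le0$ on $A_t^c\times B_t$. Use the display at level $t+L$, and keep only the parts $A_{t+L}\times B_t^c$ and $A_t^c\times B_{t+L}$. On these, $U_n\oplus V_n>L$ and $U_n\oplus V_n<-L$, respectively. Another application of \eqref{eq:sandwich} gives
\begin{equation}\label{eq:cut}
\Sigma:=\int_{A_{t+L}\times B_t^c}k_{L/\sqrt n}+\int_{A_t^c\times B_{t+L}}k_{-L/\sqrt n}\le\gamma\,v(t).
\end{equation}
We claim that $v(t+L)\le(1-\gamma)v(t)$. Suppose otherwise, and write $v=v(t)>0$.

First let $v\le v_0$. By \eqref{eq:mindegree}, the integrals of the two kernels over $A_{t+L}\times\Y$ and $\X\times B_{t+L}$ add up to at least $c_0v/4$. Their integrals over $A_{t+L}\times B_t$ and $A_t\times B_{t+L}$ are each at most $(\gamma+c_0/32)v+\|\ell\|_\infty v^2$, because the lifted operators are within $\gamma+c_0/32$ of the operator of $\ell$. Hence $\Sigma\ge(c_0/8-2\gamma)v>\gamma v$, contrary to \eqref{eq:cut}.

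Now let $v>v_0$, and identify the sets with their preimages under $\tau_n$ and $\tau'_n$. Replacing the two lifted operators in $\Sigma$ by $K$ costs at most $2\gamma$. The sets $A_t\setminus A_{t+L}$ and $B_t\setminus B_{t+L}$ have mass at most $\gamma$, so replacing $t+L$ by $t$ costs at most a further $2\|K\|\sqrt\gamma$. By \eqref{eq:cheeger} and \eqref{eq:gamma},
\[
\Sigma\ge c_1v_0-2\gamma-2\|K\|\sqrt\gamma>\gamma,
\]
again contrary to \eqref{eq:cut}. This proves the claim.

The sets $\{U_n<-t\}$ and $\{V_n>t\}$ are handled in the same way with all signs reversed. We conclude that
\begin{equation}\label{eq:tails}
P_n(|U_n|>t)+Q_n(|V_n|>t)\le4e^{-\gamma t/L}\qquad\text{for all }t\ge0.
\end{equation}
Every atom has mass at least $1/n$, so $|U_n|,|V_n|\le CL\log n$ on the sample.

\medskip\noindent\emph{Step 2. Bounds off the sample.}
Let $M$ be an integer with $L\le M\le\log^2n$, and suppose that $U_n(x)>2M$ for some $x\in\X\setminus\N$. By \eqref{eq:FOC}, the function $F=\sqrt n(\rho-h_+(\xi_n))$ satisfies
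\[
\int F(x,y)\,dQ_n(y)\le R_n(x)\le\gamma L\le c_0M/4.
\]
Put $E_j=\{j-1\le|V_n|<j\}$. By \eqref{eq:sandwich}, we have $F(x,\cdot)\ge Mk_{M/\sqrt n}(x,\cdot)$ on $E_j$ for $j\le M$, and $F(x,\cdot)\ge-jk_{-j/\sqrt n}(x,\cdot)$ on $E_j$ for $j>M$. Together with \eqref{eq:mindegree}, this gives
\begin{equation}\label{eq:offsample}
\frac{c_0M}4\le\sum_{j>M}\int_{E_j}\big(Mk_{M/\sqrt n}+jk_{-j/\sqrt n}\big)(x,y)\,dQ_n(y).
\end{equation}
Only indices $j\le CL\log n+1$ contribute. Once $M$ exceeds this number, \eqref{eq:offsample} is impossible. By continuity, $\sup_\X U_n\le CL\log n$.

For smaller $M$, we use the lift $({\rm id},\tau'_n)$ and \eqref{eq:tails}. As a function of $x$, the right side of \eqref{eq:offsample} has $L^2(P)$ norm at most
\[
(\|K\|+1)\sum_{j>M}2j\,Q_n(E_j)^{1/2}\le C_Le^{-\gamma M/(4L)}.
\]
Chebyshev's inequality yields $P(U_n>2M)\le C_Le^{-\gamma M/(2L)}$. The lower tail follows in the same way from the other inequality in \eqref{eq:FOC}, and $V_n$ is treated symmetrically.
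\end{proof}

\subsection{The remainder term}

Given a lift $(\tau,\tau')$, a tilde denotes composition with it. For instance, $\tilde U_n=U_n\circ\tau$ and $\tilde V_n=V_n\circ\tau'$.

\begin{lemma}\label{le:remainder}
Fix one of the four lifts. Let $\bar\rho_n$ satisfy $h(\xi_n)\le\bar\rho_n\le h_+(\xi_n)$ on the support of $\tau_\#P\otimes\tau'_\#Q$, and let $F=\sqrt n(\rho-\bar\rho_n)$. Then
\begin{gather}
\sup_{|a|,|b|\le1}\Big|\int(a\otimes b)\,\tilde F\,d(P\otimes Q)-\int(a\otimes b)(\tilde U_n\oplus\tilde V_n)\,d\sigma\Big|=\oP(1),\label{eq:rem1}\\
\int|\tilde F|\,d(P\otimes Q)=\int|\tilde U_n\oplus\tilde V_n|\,d\sigma+\oP(1),\label{eq:rem2}
\end{gather}
where the supremum runs over Borel functions.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For $i,j\in\mathbb Z$, let
\[
A_i=\{i\eps\le\tilde U_n<(i+1)\eps\},\qquad B_j=\{j\eps\le\tilde V_n<(j+1)\eps\}.
\]
Define step functions $t^\pm$ by $t^-=(i+j-1)\eps$ and $t^+=(i+j+2)\eps$ on $A_i\times B_j$. Then $t^-<\tilde U_n\oplus\tilde V_n<t^+$ and $t^+-t^-=3\eps$. By \eqref{eq:sandwich},
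\[
F^-\le\tilde F\le F^+,\qquad\text{where }F^\pm=t^\pm\,\tilde k_{t^\pm/\sqrt n}.
\]
By Proposition~\ref{pr:rate}, $|t^\pm|\le\log^2n$ with probability tending to one. On that event, we apply Proposition~\ref{pr:mixing} to $a\1_{A_i}$ and $b\1_{B_j}$ and sum over $i,j$. For all $|a|,|b|\le1$,
\begin{multline*}
\Big|\int(a\otimes b)F^\pm\,d(P\otimes Q)-\int(a\otimes b)\,t^\pm\,d\sigma\Big|\\
\le2\eps\,\omega_n(\eps)\sum_i(1+|i|)P(A_i)^{1/2}\sum_j(1+|j|)Q(B_j)^{1/2}.
\end{multline*}
By Cauchy--Schwarz, the sum over $i$ is at most $C(\sum_i(1+|i|)^4P(A_i))^{1/2}$. This is $\OP(1)$ by Proposition~\ref{pr:rate}, and so is the sum over $j$. The right side is therefore $\oP(1)$.

For nonnegative $a,b$, the difference in \eqref{eq:rem1} is thus at most $3\eps\,\sigma(\X\times\Y)+\oP(1)$, uniformly in $a,b$. Splitting $a,b$ into positive and negative parts and letting $\eps\to0$ proves \eqref{eq:rem1}.

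Since the kernels are nonnegative, the same summation gives $\int|F^+|\,d(P\otimes Q)=\int|t^+|\,d\sigma+\oP(1)$. Moreover, $\big||\tilde F|-|F^+|\big|\le F^+-F^-$, and the latter has integral $3\eps\,\sigma(\X\times\Y)+\oP(1)$. This proves \eqref{eq:rem2}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:potentials}}

The rates are contained in Proposition~\ref{pr:rate}. For the limit law, define
\[
\LL(f,g)=(mf+Kg,\ K^*f+m'g)\qquad\text{for }(f,g)\in L^2(P)\times L^2(Q).
\]
If $f\oplus g=\LL^{-1}(r,r')$, then $\LL(f,g)=(r,r')$ by \eqref{eq:Linv}. Lemma~\ref{le:remainder} controls errors only in $L^1$, so we need the following form of invertibility.

\begin{lemma}\label{le:stability}
For all $M,\eps>0$ there is $\gamma>0$ with the following property. If $\|f\|_{L^2(P)}+\|g\|_{L^2(Q)}\le M$ and $\LL(f,g)$ has norm at most $\gamma$ in $L^1(P)\times L^1(Q)$, then $\|f\oplus g\|_{L^1(\sigma+P\otimes Q)}\le\eps$.
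\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(f_j,g_j)$ with $\LL(f_j,g_j)\to0$. We may assume that they converge weakly in $L^2$ to some $(f,g)$. By compactness, $Kg_j\to Kg$ in $L^2(P)$. Hence $f_j\to-Kg/m$ in $L^1(mP)$, and also in $L^1(P)$ as $m\ge c_0$. It follows that $f=-Kg/m\in L^2(mP)$. The same holds for $g$, so $\LL(f,g)=0$ and $\int(f\oplus g)^2d\sigma=0$. By \eqref{eq:coercive}, $(f,g)=(a,-a)$ for a constant $a$. Thus $f_j\oplus g_j\to0$ in $L^1(\sigma+P\otimes Q)$, a contradiction.
\end{proof}

The central limit theorem in Hilbert space gives $(R_n,R'_n)\rightsquigarrow(\mathbf G_Q,\mathbf G_P)$. Both $R_n$ and $R'_n$ integrate to zero by Lemma~\ref{le:population}(i). Hence
\begin{equation}\label{eq:Zn}
Z_n:=\LL^{-1}(R_n,R'_n)\rightsquigarrow\mathbf Z\qquad\text{in }\mathcal H,
\end{equation}
and therefore also in $L^2(P\otimes Q)$. By the independence of the two samples,
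\begin{equation}\label{eq:Rlift}
\EE\big[\|R_n\circ\tau_n-R_n\|^2_{L^2(P)}\,\big|\,P_n\big]\le\int|\rho(\tau_n(x),y)-\rho(x,y)|^2\,d(P\otimes Q)\to0,
\end{equation}
because $\rho$ is bounded and a.e.\ continuous.

Apply \eqref{eq:rem1} with the lift $(\tau_n,\tau'_n)$, with $\bar\rho_n=\rho_n$ and with $b=1$. By \eqref{eq:balance} and \eqref{eq:Rlift},
\begin{equation}\label{eq:onsample}
\|m\,(U_n\circ\tau_n)+K(V_n\circ\tau'_n)-R_n\|_{L^1(P)}=\oP(1).
\end{equation}
The symmetric equation holds as well. By \eqref{eq:coercive} and \eqref{eq:Zn}, the two summands of $Z_n$ can be chosen with $L^2$ norms of order $\OP(1)$. Proposition~\ref{pr:rate} and Lemma~\ref{le:stability} now give
\begin{equation}\label{eq:expansion1}
\|(U_n\circ\tau_n)\oplus(V_n\circ\tau'_n)-Z_n\|_{L^1(\sigma+P\otimes Q)}=\oP(1).
\end{equation}

It remains to remove the lift. By \eqref{eq:FOC}, for each $x$ some convex combination $\bar\rho_n(x,\cdot)$ of $h(\xi_n(x,\cdot))$ and $h_+(\xi_n(x,\cdot))$ has $Q_n$-integral one. Its weight solves a linear equation and can be taken Borel in $x$. With this choice and the lift $({\rm id},\tau'_n)$, \eqref{eq:rem1} gives
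\[
\|mU_n+K(V_n\circ\tau'_n)-R_n\|_{L^1(P)}=\oP(1).
\]
Comparing with \eqref{eq:onsample}, we find $\|U_n-U_n\circ\tau_n\|_{L^1(mP)}=\oP(1)$. The same holds for $V_n$, so that
\begin{equation}\label{eq:expansion2}
\|U_n\oplus V_n-Z_n\|_{L^1(\sigma+P\otimes Q)}=\oP(1).
\end{equation}
Finally, $U_n\oplus V_n$ is bounded in probability in $L^4(P\otimes Q)$, and $Z_n$ is tight in $L^2(P\otimes Q)$. With probability arbitrarily close to one, their difference thus lies in a fixed set of functions with uniformly integrable squares. On such a set, convergence to zero in $L^1$ implies convergence in $L^2$. So $\|U_n\oplus V_n-Z_n\|_{L^2(P\otimes Q)}=\oP(1)$, and the theorem follows from \eqref{eq:Zn}. \qed

\section{Proofs of the limit theorems for costs, densities and couplings}\label{se:rest}

For bounded Borel $H$, the integral of $H$ against $(P_n-P)\otimes(Q_n-Q)$ has second moment at most $\|H\|_\infty^2/n^2$. Hence
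\begin{equation}\label{eq:hoeffding}
\int H\,d(P_n\otimes Q_n-P\otimes Q)=\int H\,d\big((P_n-P)\otimes Q+P\otimes(Q_n-Q)\big)+\OP(n^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:cost}]
By convexity, $\Psi(\xi_n)\ge\Psi(\xi)+\rho\,(\xi_n-\xi)$. Since $(\varphi_n,\psi_n)$ minimizes $D_n$, it follows that
\[
0\le D_n(\varphi,\psi)-D_n(\varphi_n,\psi_n)\le\frac1n\Big(\int U_nR_n\,dP_n+\int V_nR'_n\,dQ_n\Big).
\]
The right side is $\OP(n^{-1})$ by Lemma~\ref{le:VC} and Proposition~\ref{pr:rate}. By \eqref{eq:duality} and its empirical analogue, the difference of the costs is, up to this error, the left side of \eqref{eq:hoeffding} with
\[
H(x,y)=\tfrac12\|x\|^2+\tfrac12\|y\|^2-\varphi(x)-\psi(y)-\Psi(\xi(x,y)).
\]
The classical central limit theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:density}]
For the first quantity, combine \eqref{eq:rem2} for the lift $(\tau_n,\tau'_n)$ with \eqref{eq:expansion1}. For the second, combine \eqref{eq:rem2} for the lift $({\rm id},{\rm id})$ and $\bar\rho_n=h(\xi_n)$ with \eqref{eq:expansion2}. Both quantities equal $\int|Z_n|\,d\sigma+\oP(1)$, and \eqref{eq:Zn} gives the limit.

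If $\int|\mathbf Z|\,d\sigma=0$, then $\mathbf G_Q=0$ by \eqref{eq:Linv}. On the other hand, $\EE\|\mathbf G_Q\|^2=\int(\rho-1)^2\,d(P\otimes Q)$ is positive by \eqref{eq:sign} and Lemma~\ref{le:population}(i). A Gaussian element with nonzero covariance vanishes with probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:couplings}]
We have
\begin{equation}\label{eq:split}
\sqrt n\int\eta\,d(\pi_n-\pi)=\sqrt n\int\eta\rho\,d(P_n\otimes Q_n-P\otimes Q)-\int\eta F_n\,d(P_n\otimes Q_n).
\end{equation}

\noindent\emph{Step 1.} We show that
\begin{equation}\label{eq:etaF}
\int\eta F_n\,d(P_n\otimes Q_n)=\int\eta Z_n\,d\sigma+\oP(1).
\end{equation}
By Theorem~\ref{th:density} and \eqref{eq:Zn}, both integrals are linear functionals of $\eta$ with norm $\OP(1)$ for the uniform norm. It is thus enough to consider $\eta=a\otimes b$. In this case, \eqref{eq:rem1} and \eqref{eq:expansion1} show that the left side equals
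\[
\int\big((a\circ\tau_n)\otimes(b\circ\tau'_n)\big)Z_n\,d\sigma+\oP(1).
\]
We have $\|a\circ\tau_n-a\|_{L^1(P)}=\oP(1)$. This is clear for continuous $a$. It extends to bounded Borel $a$ by approximation, since $\EE\|(a-a')\circ\tau_n\|_{L^1(P)}=\|a-a'\|_{L^1(P)}$. The same holds for $b$. The functions are bounded and the marginals of $\sigma$ are absolutely continuous, so $(a\circ\tau_n)\otimes(b\circ\tau'_n)\to a\otimes b$ in $L^2(\sigma)$, in probability. As $\|Z_n\|_{L^2(\sigma)}=\OP(1)$, this proves \eqref{eq:etaF}.

\medskip\noindent\emph{Step 2.} Since $Z_n\in\mathcal H$, we may replace $\eta$ by its projection on the right side of \eqref{eq:etaF}. By \eqref{eq:Linv},
\begin{align*}
\int\eta Z_n\,d\sigma&=\int a_\eta R_n\,dP+\int b_\eta R'_n\,dQ\\
&=\sqrt n\int a_\eta(x)\rho\,d\big(P\otimes(Q_n-Q)\big)+\sqrt n\int b_\eta(y)\rho\,d\big((P_n-P)\otimes Q\big).
\end{align*}
Insert this into \eqref{eq:split} and apply \eqref{eq:hoeffding} with $H=\eta\rho$. The result is \eqref{eq:linear}. The functions $\chi_\eta$ and $\chi'_\eta$ are bounded, so asymptotic normality follows.
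\end{proof}

\begin{remark}
By \eqref{eq:split} and Theorem~\ref{th:density}, $\int\eta\,d(\pi_n-\pi)=\OP(n^{-1/2})$ for every bounded Borel $\eta$. Normality, however, requires a restriction on $\eta$. For \eqref{COT}, we have $\pi(W^c)=0$ and $\sqrt n\,\pi_n(W^c)=\frac12\int(|F_n|-F_n)\,d(P_n\otimes Q_n)$. The integral of $F_n$ is $\oP(1)$ by \eqref{eq:hoeffding} with $H=\rho$. So $\sqrt n\,\pi_n(W^c)$ converges in law to the positive variable $\frac12\int|\mathbf Z|\,d\sigma$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{co:bootstrap}]
We claim that \eqref{eq:linear} holds for $(P_n^*,Q_n^*,\pi_n^*)$ under the joint law of the data and the resampling. The measures $P_n^*,Q_n^*$ are independent, avoid $\N$, and have atoms of mass at least $1/n$. Apart from this, the proof of \eqref{eq:linear} used the sampling scheme in four places.
\begin{enumerate}
\item \emph{Lemma~\ref{le:VC}.} The VC bound does not depend on the underlying law. Applied conditionally, it controls $Q_n^*-Q_n$, and hence $Q_n^*-Q$. The same holds for $P_n^*$.
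\item \emph{Convergence of the lifts.} This only requires that $P_n^*\to P$ weakly in probability and that $\EE P_n^*=P$, and likewise for $Q_n^*$.
\item \emph{Proposition~\ref{pr:mixing}.} Apply \eqref{eq:RV} conditionally at each step of the chain
\[
(P,Q)\to(P,Q_n)\to(P,Q_n^*)\to(P_n,Q_n^*)\to(P_n^*,Q_n^*)
\]
and of its mirror image. Resampled points are original observations, so by (i) the vectors again have norm at most $Cn^{9/20}$ with probability tending to one. Each step adds at most $\gamma^2$ to the squared norm.
\item \emph{Second moments.} We have $\EE(\int g\,d(Q_n^*-Q))^2\le2\Var_Q(g)/n$, and likewise for $P_n^*$. This gives \eqref{eq:Rlift} up to a factor $2$, as well as \eqref{eq:hoeffding}. It also bounds the covariance of $(R_n,R'_n)$ by a fixed trace-class operator. Hence $Z_n$ is tight, which is all that the proof of \eqref{eq:linear} needs from \eqref{eq:Zn}.
\end{enumerate}
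This proves the claim. Subtracting the two expansions,
\[
\int\eta\,d(\pi_n^*-\pi_n)=\int\chi_\eta\,d(P_n^*-P_n)+\int\chi'_\eta\,d(Q_n^*-Q_n)+\oP(n^{-1/2}).
\]
Given the data, the two leading terms are independent centered means of bounded i.i.d.\ variables, whose variances converge a.s.\ to $\Var\chi_\eta(X_1)$ and $\Var\chi'_\eta(Y_1)$. Lindeberg's theorem completes the proof.
\end{proof}

\appendix
\section{Omitted Proofs}\label{se:omitted}

The arguments here are routine in transport duality; compare \cite{KMS,GEN}. We include them because $\Psi$ need not be differentiable.

We begin with two observations, for probability measures $P',Q'$ on $\X,\Y$. First, let $\rho'$ be the density of a coupling with respect to $P'\otimes Q'$. Let $\varphi,\psi$ be bounded, and $\xi=\langle x,y\rangle-\varphi\oplus\psi$. The Fenchel--Young inequality gives
\begin{equation}\label{eq:weak}
\int\big(\Theta(\rho')-\langle x,y\rangle\rho'\big)\,d(P'\otimes Q')\ge-\int\varphi\,dP'-\int\psi\,dQ'-\int\Psi(\xi)\,d(P'\otimes Q'),
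\end{equation}
with equality if and only if $h(\xi)\le\rho'\le h_+(\xi)$ a.e.

Second, fix a bounded $\psi$ and write $z_x(y)=\langle x,y\rangle-\psi(y)$. The minimizers of the convex function $a\mapsto a+\int\Psi(z_x-a)\,dQ'$ are the solutions of
\begin{equation}\label{eq:scalar}
\int h(z_x-a)\,dQ'\le1\le\int h_+(z_x-a)\,dQ'.
\end{equation}
By \eqref{eq:sign}, they form a nonempty interval $[\underline a(x),\overline a(x)]\subset[\inf z_x,\sup z_x]$. Its endpoints are nondecreasing in the function $z_x$ and commute with the addition of constants. They are therefore Lipschitz in $x$, with constant $\sup_{y\in\Y}\|y\|$.

\begin{proof}[Proof of Lemma~\ref{le:population}]
Take a minimizing sequence for $D$. Replace $\varphi$ by $\overline a$, and then update $\psi$ in the same way. This does not increase $D$. The new pairs are uniformly Lipschitz, and each $\xi$ takes a nonnegative and a nonpositive value. After normalizing $\varphi$ to vanish at a fixed point, the pairs are uniformly bounded. The Arzel\`a--Ascoli theorem yields a Lipschitz minimizer.

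For any such minimizer, $a=\varphi(x)$ solves \eqref{eq:scalar} with $Q'=Q$ at every $x$. Otherwise, by continuity, passing to $\overline a$ would strictly decrease $D$.

Fix $t\in\R$. For distinct points $x$, the sets $\{\xi(x,\cdot)=t\}$ intersect within a hyperplane, which is $Q$-null. Only countably many of these sets can therefore have positive measure. Let $\N$ collect the corresponding points $x$, as $t$ ranges over $0$ and the jumps of $h$, together with the analogous points $y$. Then (i) follows from \eqref{eq:scalar} and \eqref{eq:sign}.

By (i), $h(\xi)$ is the density of a coupling. It attains equality in \eqref{eq:weak}, and it is the only one to do so because $h(\xi)=h_+(\xi)$ a.e. This is (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:empirical}]
The empirical problem minimizes a lower semicontinuous convex function of finitely many variables under linear equality constraints. Its feasible set is bounded, so a solution $\rho_n$ exists. The constant density $1$ is feasible and interior to the domain of the objective, so Lagrange multipliers exist \cite[Theorem~28.2]{Rockafellar}. They provide values $\varphi_n(X_i)$ and $\psi_n(Y_j)$ with $\xi_n\in\partial\Theta(\rho_n)$ on the sample, which is \eqref{eq:KKT}.

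Averaging \eqref{eq:KKT} over $j$ shows that $\varphi_n(X_i)\in[\underline a(X_i),\overline a(X_i)]$, where the interval is formed with $Q_n$ and $\psi_n$. Extend $\varphi_n$ continuously to $\X$ and truncate the extension between $\underline a$ and $\overline a$. This gives \eqref{eq:FOC} without changing the values on the sample. Extend $\psi_n$ in the same way. The remaining claims follow from the equality case of \eqref{eq:weak}.
\end{proof}

\end{document}
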